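\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Rm{\mathbb R}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\allowdisplaybreaks \numberwithin{equation}{section}

\title[Sharp bounds for biomixing by chemotaxis]{Sharp bounds for biomixing by chemotaxis: the critical reaction case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kiselev--Ryzhik model of broadcast spawning, in which a density on the plane undergoes diffusion, advection, chemotaxis of strength $\chi$, and quadratic absorption of strength $\epsilon$. For data supported in a disc of radius $R$ and flows of speed at most $U$, we prove that the unreacted mass at time $t$ is at most $(8\pi+CUR+CR^2/t)/\chi$, with $C$ universal. The previous bound in the presence of a flow was of order $\chi^{-2/3}$. The constant $8\pi$ is optimal, and we find the worst case, including its leading constant, when $UR+R^2/t$ is large. We show that the order $1/\chi$ can fail for exponentially decaying data. We also find the large time decay rate, with or without chemotaxis. It is $1/(\epsilon\log t)$ whenever the stream function is bounded, and we compute the exact constant for periodic flows.
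\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to determine how much chemotaxis can raise the yield of a biological reaction in a moving fluid. The guiding example is the spawning of corals and sea urchins, whose gametes have to meet on the ocean surface before the current disperses them. Observed fertilization rates are much higher than those predicted by diffusive models. Kiselev and Ryzhik \cite{KR1,KR2} examined the chemical attraction of sperm by eggs as a possible explanation, and we refer to their papers for the biological background. In the case of a quadratic reaction, their model is
\begin{equation}\label{chemo}
\partial_t\rho+u\cdot\nabla\rho=\Delta\rho+\chi\nabla\cdot(\rho\nabla\Delta^{-1}\rho)-\epsilon\rho^2,\qquad \rho(x,0)=\rho_0(x),\quad x\in\Rm^2.
\end{equation}
Here $\Delta^{-1}\rho=\frac1{2\pi}\log|\cdot|*\rho$, the chemotactic coupling is $\chi\ge0$, and the reaction coupling $\epsilon>0$ is typically small. Throughout the paper, $\rho_0\ge0$ is a nonzero Schwartz function. The flow $u(x,t)$ is smooth and divergence free, and is bounded together with each of its derivatives on bounded time intervals. By \cite[Theorem 3.1]{KR2}, there is a unique global solution, with all Sobolev norms and moments bounded on bounded time intervals. It is positive for $t>0$. The object of interest is the unreacted mass
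\[
m(t)=\int_{\Rm^2}\rho(x,t)\,dx,
\]
which decreases to a limit $m(\infty)$. We write $m_k=\int|x|^k\rho_0\,dx$, so that $m_0=m(0)$.

Two kinds of estimates were proved in \cite{KR2}. For $\chi=0$ and large $t$,
\begin{equation}\label{old1}
\frac{c}{\log t}\le m(t)\le\frac{C\log\log t}{\log t},
\end{equation}
where the upper bound requires a bounded stream function and exponentially decaying data. For $\chi>0$ the bounds are independent of $\epsilon$. If $u=0$ then $m(t)\le C\chi^{-1}+Cm_2^{1/2}(\chi t)^{-1/2}$, while for a flow with $|u|\le U$ and large $\chi$,
\begin{equation}\label{old2}
m(t)\le C(U,m_2)(\chi t)^{-1/2}\ \text{ for }t\le\chi^{1/3},\qquad m(\infty)\le C(U,m_2)\chi^{-2/3}.
\end{equation}
Later work has treated variants of the model \cite{AKKL}, bounded domains \cite{CW,ES}, coupling to the fluid equations \cite{CKL}, and systems with two densities \cite{AKY,KNRY}. To our knowledge, \eqref{old1} and \eqref{old2} have remained the best bounds for \eqref{chemo} with a flow. We replace both by sharp ones.

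The first theorem removes the factor $\log\log t$ and the exponential decay assumption, and allows for chemotaxis.

\begin{theorem}[Upper bound for large times]\label{upper}
Let $\chi\ge0$, and let $u=\nabla^\perp H$ with $|H(x,t)|\le h$. Set $t_0=m_2^2\|\rho_0\|_{L^2}^2/m_0^4$. Then for all $t\ge0$,
\begin{equation}\label{logub}
\epsilon\log\Big(1+\frac t{t_0}\Big)\le75(1+h^2)\Big(\frac1{m(t)}-\frac1{m_0}\Big)+(\chi+2\epsilon)\log\frac{m_0}{m(t)}.
\end{equation}
In particular, $\limsup_{t\to\infty}\epsilon\,m(t)\log t\le75(1+h^2)$, and
\[
m(t)\le\frac{m_0}{1+c\,\epsilon m_0\log(1+t/t_0)},\qquad c^{-1}=75(1+h^2)+(\chi+2\epsilon)m_0.
\]
\end{theorem}

This rate cannot be improved. For a steady periodic flow of mean zero, let $A$ be the effective diffusivity: $A_{ij}=\delta_{ij}+\langle\nabla\omega_i\cdot\nabla\omega_j\rangle$, where $\omega_j$ is a periodic solution of $\Delta\omega_j-u\cdot\nabla\omega_j=u_j$ and the brackets denote the average over a period cell.

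\begin{theorem}[Lower bound and exact asymptotics]\label{lower}
Let $\chi\ge0$.

a. For every flow, $\liminf_{t\to\infty}\epsilon\,m(t)\log t\ge8\pi$.

b. If $u$ is steady, periodic and of mean zero, then $\lim_{t\to\infty}\epsilon\,m(t)\log t=8\pi\sqrt{\det A}$.
\end{theorem}

For $u=0$ and $\chi=0$, the logarithmic decay is classical \cite{GV}. The limit in part b does not involve $\chi$, so the benefit of chemotaxis has to be sought at finite times. The next theorem is our main result.

\begin{theorem}[Upper bound with chemotaxis]\label{main}
There is a universal constant $C$ such that if $\chi>0$ and $|u|\le U$, then for all $\epsilon,R,t>0$,
\begin{equation}\label{mainest}
m(t)\le\frac{8\pi}\chi+\frac C\chi\Big(UR+\frac{R^2}t\Big)+C\int_{|x|>R}\rho_0\,dx.
\end{equation}
\end{theorem}

\noindent{\it Remarks.} 1. For compactly supported data, the mass is $O(\chi^{-1})$ by time $1$, however large it was initially. In comparison, \eqref{old2} gives $O(\chi^{-1/2})$ at time $1$ and $O(\chi^{-2/3})$ at time $\chi^{1/3}$.\\
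2. Bounding the tail by $m_kR^{-k}$ and optimizing in $R$, we get for every $k>0$
\[
m(t)\le\frac{8\pi}\chi+Cm_k^{\frac1{k+1}}\Big(\frac U\chi\Big)^{\frac k{k+1}}+Cm_k^{\frac2{k+2}}(\chi t)^{-\frac k{k+2}}.
\]
The case $k=2$ recovers \eqref{old2}. Taking $k$ large gives $m(t)\le\chi^{-1+o(1)}$ as $\chi\to\infty$, for every Schwartz datum and every fixed $t>0$.\\
3. The proof uses only the sign of the reaction term. Thus \eqref{mainest} also holds for the reactions $-\epsilon\rho^q$, $q>2$, considered in \cite{KR1}.

\smallskip
The remaining results show that \eqref{mainest} is sharp. First, there is no datum and no flow for which a nontrivial bound independent of $\epsilon$ can go below $8\pi/\chi$.

\begin{theorem}[Lower bound for weak reaction]\label{weak}
Fix $\chi>0$ and $\rho_0$, and let $T_\epsilon\ge1$ satisfy $\epsilon\log T_\epsilon\to0$ as $\epsilon\to0$. Then, uniformly over all flows,
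\[
\liminf_{\epsilon\to0}m(T_\epsilon)\ge\min\{m_0,8\pi/\chi\}.
\]
If $u=0$ and also $T_\epsilon\to\infty$, then $m(T_\epsilon)\to\min\{m_0,8\pi/\chi\}$.
\end{theorem}

Next, for $0<t\le\infty$, let $\cM(U,R,t)$ be the supremum of $\chi m(t)$ over all $\epsilon>0$, all flows with $|u|\le U$, and all data supported in the disc $B_R=\{|x|\le R\}$. By scaling, it does not depend on $\chi>0$. For $t<\infty$, define $a=a(U,R,t)>UR$ by
\begin{equation}\label{defa}
\int_0^R\frac{r\,dr}{a-Ur}=t,
\end{equation}
and let $a(U,R,\infty)=UR$. Note that $\max\{UR,R^2/(2t)\}\le a\le UR+R^2/(2t)$.

\begin{theorem}[The worst case]\label{extremal}
For all $U\ge0$, $R>0$ and $0<t\le\infty$,
\[
8\pi\lceil a/2\rceil\le\cM(U,R,t)\le8\pi+Ca.
\]
Moreover, $\cM(U,R,t)=(4\pi+o(1))\,a$ as $a\to\infty$.
\end{theorem}

Finally, the order $1/\chi$ does not extend from compactly supported data to all Schwartz data.

\begin{theorem}[The role of the tail]\label{tail}
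There exist a shear flow $u(x,t)$, globally bounded together with each of its derivatives, and a Schwartz datum $0\le\rho_0\le Ce^{-|x|}$, such that for every $\epsilon>0$
\[
\limsup_{\chi\to\infty}\chi\,m(\infty)=\infty.
\]
\end{theorem}

\noindent{\it Remarks.} 1. The examples in Theorem~\ref{extremal} have $\chi m_0\le8\pi\lceil a/2\rceil$. With $U=1$, $t=\infty$ and $R=c\chi^{1/3}$, they have $m_2\le1$ and $m(\infty)\ge c'\chi^{-2/3}$ for large $\chi$. So the exponent $2/3$ in \eqref{old2} is the best one obtainable from $U$ and $m_2$ alone.\\
2. Theorem~\ref{tail} also shows that in Theorem~\ref{upper} the bound on $H$ cannot be replaced by a bound on $u$.\\
3. We do not determine $\cM$ exactly for intermediate values of $a$. Also, Theorem~\ref{weak} concerns $\epsilon\to0$ with $\chi$ fixed. We do not prove its analog for $\chi\to\infty$ with $\epsilon$ and $\rho_0$ fixed.

\section{The large time case}\label{large}

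This section contains the proofs of Theorems~\ref{upper} and \ref{lower}. Unless another dependence is indicated, $C$ and $c$ stand for positive universal constants. Let $b=-\chi\nabla\Delta^{-1}\rho$ be the chemotactic drift. Then $\nabla\cdot b=-\chi\rho$, and
\begin{equation}\label{nondiv}
\partial_t\rho+(u+b)\cdot\nabla\rho=\Delta\rho+(\chi-\epsilon)\rho^2,\qquad m'=-\epsilon\|\rho\|_{L^2}^2\ge-\epsilon\|\rho\|_{L^\infty}m.
\end{equation}
Let $\varphi(x,t)\ge0$ be a weight with locally Lipschitz gradient and with derivatives of polynomial growth. Symmetrizing the chemotactic term and discarding the reaction, we get
\begin{equation}\label{weakform}
\frac d{dt}\int\varphi\rho\le\int(\partial_t\varphi+u\cdot\nabla\varphi+\Delta\varphi)\rho-\frac\chi{4\pi}\iint\cK_\varphi(x,y)\rho(x)\rho(y)\,dx\,dy,
\end{equation}
where
\[
\cK_\varphi(x,y)=\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)}{|x-y|^2}.
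\]

The proof of Theorem~\ref{upper} adapts Nash's comparison of entropy and moments \cite{Nash} to the normalized density $p=\rho/m$.

\begin{proof}[Proof of Theorem~\ref{upper}]
Set
\[
P=\int p^2,\qquad\sigma=\int|x|^2p,\qquad S=\int p\log p,\qquad I=\int\frac{|\nabla p|^2}p.
\]
Then
\begin{equation}\label{peq}
(1/m)'=\epsilon P,\qquad\partial_tp+\nabla\cdot((u+b)p)=\Delta p+\epsilon m(P-p)p.
\end{equation}
By Jensen's inequality, and because Gaussians minimize $S$ for given $\sigma$,
\begin{equation}\label{jensen}
P\ge e^S\ge(\pi e\sigma)^{-1}.
\end{equation}
Since $\iint(p(x)-p(y))(\log p(x)-\log p(y))p(x)p(y)\ge0$, we have $\int p^2\log p\ge PS$. Therefore
\[
S'=-I+\chi mP-\epsilon m\Big(\int p^2\log p-PS\Big)\le-I+\chi mP.
\]
Next, $|\int(x\cdot u)p|=|\int H\,x\cdot\nabla^\perp p|\le h\sqrt{\sigma I}$, and $\cK_{|x|^2}=2$. So \eqref{weakform} gives
\[
(\log\sigma)'\le\frac4\sigma+2h\sqrt{\frac I\sigma}+\epsilon mP\le\frac{4+2h^2}\sigma+\frac I2+\epsilon mP.
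\]
For $W=\sigma^2e^S$ the terms containing $I$ cancel:
\begin{equation}\label{Weq}
(\log W)'\le\frac{8+4h^2}\sigma+(\chi+2\epsilon)mP.
\end{equation}
Let $Y(t)=\int_0^t\big(75(1+h^2)+(\chi+2\epsilon)m\big)P$. By \eqref{peq}, the right side of \eqref{logub} equals $\epsilon Y(t)$. By \eqref{jensen} and \eqref{Weq}, $W\le W(0)e^Y\le t_0e^Y$. The bounds \eqref{jensen} also give $\sigma\le\pi eW$, so
\[
Y'\ge75P\ge\frac{75}{(\pi e)^2W}\ge\frac{e^{-Y}}{t_0}.
\]
Hence $e^Y\ge1+t/t_0$, which is \eqref{logub}. The other two assertions follow from $\log z\le z-1$, and from $\log z=o(z)$ as $z\to\infty$.
\end{proof}

For the lower bounds we need estimates that hold for all flows. Let $\rho^*(s,t)$, $s>0$, be the decreasing rearrangement of $\rho(\cdot,t)$, and let
\[
M(s,t)=\int_0^s\rho^*(s',t)\,ds'=\max_{|E|=s}\int_E\rho(x,t)\,dx.
\]
The function $M$ is Lipschitz on bounded time intervals. Denote by $\partial_t^-M$ its upper left derivative in $t$. The next lemma is a version of Talenti's symmetrization argument \cite{Tal}, which was applied to chemotaxis in \cite{DNR} and, with advection, in \cite{KJCY}. We prove it in the form that we need.

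\begin{lemma}\label{rearr}
For $t>0$, the function $\rho^*(\cdot,t)$ is locally Lipschitz on $(0,\infty)$. For all $s,t>0$ there is $J=J(s,t)\ge0$ such that
\begin{equation}\label{Mineq}
\partial_t^-M\le-J+\chi M\rho^*,\qquad\limsup_{s'\to s}4\pi s\,\frac{|\rho^*(s',t)-\rho^*(s,t)|}{|s'-s|}\le J.
\end{equation}
Further, let $\overline M\ge0$ be smooth on $[0,s_0]\times[t_1,t_2]$. Suppose that $M\le\overline M$ on the sides $s=0$, $s=s_0$ and $t=t_1$, and that
\begin{equation}\label{super}
\partial_t\overline M\ge4\pi s\,\partial_s^2\overline M+\chi\overline M\min\{\partial_s\overline M,\|\rho(t)\|_{L^\infty}\}
\end{equation}
wherever $\overline M<M$. Then $M\le\overline M$ on the whole rectangle.
\end{lemma}

\begin{proof}
Both $\nabla\rho$ and $\Delta\rho$ vanish almost everywhere on each level set of $\rho$. Hence $j(k)=-\int_{\{\rho>k\}}\Delta\rho$ is bounded and continuous for $k>0$. Also $\int_{k_2}^{k_1}j=\int_{\{k_2<\rho<k_1\}}|\nabla\rho|^2$, so $j\ge0$. Let $s_1<s_2$ and $k_i=\rho^*(s_i)$. The isoperimetric inequality, the coarea formula and the Cauchy--Schwarz inequality give
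\[
4\pi s_1(k_1-k_2)^2\le\Big(\int_{\{k_2<\rho<k_1\}}|\nabla\rho|\Big)^2\le(s_2-s_1)\int_{k_2}^{k_1}j(k)\,dk.
\]
This proves the Lipschitz property and the second inequality in \eqref{Mineq}, with $J=j(k)$, $k=\rho^*(s)$. Choose $E$ of measure $s$ with $\{\rho>k\}\subset E\subset\{\rho\ge k\}$. It is a maximizing set at time $t$, so
\[
\partial_t^-M\le\int_E\partial_t\rho=-J-\int(u+b)\cdot\nabla(\rho-k)_++(\chi-\epsilon)\int_E\rho^2=-J+\chi kM-\epsilon\int_E\rho^2.
\]

For the comparison, fix $\Lambda>\chi\sup_{[t_1,t_2]}\|\rho\|_{L^\infty}$ and $\nu>0$. Suppose that $M$ touches $\overline M+\nu e^{\Lambda t}$ for the first time at $(s,t)$. Then $0<s<s_0$ and $t>t_1$. At this point $\rho^*=\partial_s\overline M$, and the second inequality in \eqref{Mineq} forces $-J\le4\pi s\,\partial_s^2\overline M$. Thus
\[
\partial_t\overline M+\nu\Lambda e^{\Lambda t}\le\partial_t^-M\le4\pi s\,\partial_s^2\overline M+\chi\overline M\rho^*+\chi\nu e^{\Lambda t}\rho^*,
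\]
contrary to \eqref{super}. Now let $\nu\to0$.
\end{proof}

Since $\rho^*\le M/s$, we have $\partial_t^-M\le\chi M^2/s$. Hence for $t_1\le t$,
\begin{equation}\label{riccati}
\frac1{M(s,t)}\ge\frac1{M(s,t_1)}-\frac{\chi(t-t_1)}s,\qquad\frac1{\|\rho(t)\|_{L^\infty}}\ge\frac1{\|\rho_0\|_{L^\infty}}-\chi t.
\end{equation}
The second bound is obtained from the first by multiplying by $s$ and letting $s\to0$.

\begin{proposition}\label{sup}
Suppose that $M(s_0,t)\le\theta$ for $t_1\le t\le t_2$, where $\chi\theta\le\theta_*<8\pi$. Then
\[
\|\rho(t_2)\|_{L^\infty}\le\frac{C(\theta_*)\,\theta}{\min\{t_2-t_1,s_0\}}.
\]
\end{proposition}

\begin{proof}
By increasing $t_1$ we may assume that $t_2-t_1\le s_0$. Fix $\lambda>1$ with $\lambda\theta_*<8\pi$, and let
\[
\overline M=\frac{\lambda\theta s}{s+\ell(t)},\qquad\ell(t)=\ell_0+c_*(t-t_1),\qquad c_*=\min\Big\{(8\pi-\lambda\theta_*)\Big(1-\frac1\lambda\Big),\frac{\lambda-1}2\Big\}.
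\]
Since $M(s,t_1)\le\min\{\theta,s\|\rho(t_1)\|_{L^\infty}\}$ for $s\le s_0$, the boundary conditions of Lemma~\ref{rearr} hold for small $\ell_0>0$. Where $\overline M<M\le\theta$, we have $\ell/(s+\ell)>1-1/\lambda$, and so
\[
\partial_t\overline M-4\pi s\,\partial_s^2\overline M-\chi\overline M\partial_s\overline M=\frac{\lambda\theta s}{(s+\ell)^2}\Big((8\pi-\chi\lambda\theta)\frac\ell{s+\ell}-c_*\Big)\ge0.
\]
Thus $M\le\overline M$. Divide by $s$ and let $s\to0$.
\end{proof}

\begin{corollary}\label{decay}
For every flow, $t\|\rho(t)\|_{L^\infty}\to0$ as $t\to\infty$, and $\limsup_{t\to\infty}tP(t)\le1/(8\pi)$.
\end{corollary}

\begin{proof}
Since $\int_0^\infty\|\rho\|_{L^2}^2\le m_0/\epsilon$, there is $t'\in[t/4,t/2]$ such that $M(t,t')^2\le t\|\rho(t')\|_{L^2}^2=o(1)$. By \eqref{riccati}, $M(t,\cdot)=o(1)$ on $[t',t]$. Proposition~\ref{sup} now gives the first claim.

Next, fix $\lambda>1$ and $t_1>0$. The function
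\[
\overline M=\lambda m(t_1)\exp\Big(\chi\int_{t_1}^t\|\rho\|_{L^\infty}\Big)\Big(1-e^{-s/(4\pi(t-t_1+\ell_0))}\Big)
\]
satisfies \eqref{super}. On a bounded time interval, it satisfies the boundary conditions for small $\ell_0$ and all large $s_0$. So $M\le\overline M$. As $\rho^*$ is decreasing, this implies $\int(\rho^*)^2ds\le\int\rho^*\partial_s\overline M\,ds$, and hence $\|\rho\|_{L^2}\le\|\partial_s\overline M\|_{L^2(0,\infty)}$. Letting $\lambda\to1$ and using \eqref{nondiv}, we obtain
\[
P(t)\le\frac1{8\pi(t-t_1)}\exp\Big(2(\chi+\epsilon)\int_{t_1}^t\|\rho\|_{L^\infty}\Big).
\]
Take $t_1=\delta t$, and let $t\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Part a follows from Corollary~\ref{decay} and $(1/m)'=\epsilon P$.

In part b, the stream function $H$ is periodic, and constants may depend on the solution. We first bound $\sigma$. For large $t$, Corollary~\ref{decay} gives $W/\sigma=\sqrt{We^S}\le\sqrt{WP}\le\sqrt{W/t}$, and $mP\le\|\rho\|_{L^\infty}=o(1/t)$. So \eqref{Weq} yields $(\sqrt W)'\le Ct^{-1/2}+\sqrt W/(4t)$. Hence $\sigma\le\pi eW\le Ct$ for large $t$.

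The functions $p_\lambda(x,t)=\lambda^2p(\lambda x,\lambda^2t)$ solve
\[
\partial_tp_\lambda-\nabla\cdot\big(\nabla p_\lambda+H(\lambda x)\nabla^\perp p_\lambda\big)=-\nabla\cdot(b_\lambda p_\lambda)+c_\lambda p_\lambda,
\]
where $b_\lambda=\lambda b$ and $c_\lambda=\epsilon\lambda^2(mP-\rho)$ are evaluated at $(\lambda x,\lambda^2t)$. Fix a compact time interval in $(0,\infty)$. Since $\|b\|_{L^\infty}\le C(m\|\rho\|_{L^\infty})^{1/2}$, Corollary~\ref{decay} shows that $b_\lambda,c_\lambda\to0$ uniformly as $\lambda\to\infty$, and that $p_\lambda$ is bounded in $L^\infty_tL^2_x$. By the energy estimate, $p_\lambda$ is bounded in $L^2_tH^1_x$, hence in $L^4_{t,x}$, and $\partial_tp_\lambda$ is bounded in $L^2_tH^{-1}_x$. Moreover, $\int|x|^2p_\lambda\le Ct$. By the Aubin--Lions lemma, every sequence $\lambda\to\infty$ has a subsequence along which $p_\lambda$ converges in $L^2_{t,x}$ on each such time interval.

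The right side of the equation tends to zero in $L^2_tH^{-1}_x$. In this situation the classical theorem of periodic homogenization \cite[Chapter 2]{BLP} states that any weak $L^2_tH^1_x$ limit $\bar p$ solves $\partial_t\bar p=\nabla\cdot(A\nabla\bar p)$. Each $\bar p(t)$ is a probability density with second moment at most $Ct$, so $\bar p$ is the fundamental solution. Thus $\|\bar p(t)\|_{L^2}^2=(8\pi t\sqrt{\det A})^{-1}$, and
\[
\frac1{m(e\lambda^2)}-\frac1{m(\lambda^2)}=\epsilon\int_1^e\|p_\lambda(t)\|_{L^2}^2\,dt\longrightarrow\frac\epsilon{8\pi\sqrt{\det A}}.
\]
Summing over $\lambda^2=e^n$ and using the monotonicity of $m$ completes the proof.
\end{proof}

\section{The strongly chemotactic case}\label{strong}

We now prove Theorem~\ref{main} and the upper bounds in Theorem~\ref{extremal}. Replacing $\rho$ by $\chi\rho$ and $\epsilon$ by $\epsilon/\chi$, we assume from here on that $\chi=1$. In this section we also take $R=1$, which is achieved by passing to $R^2\rho(Rx,R^2t)$.

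The estimates \eqref{old2} come from the weight $|x|^2$. Truncations of this weight are a standard tool in proofs of blow-up \cite{Nag,BCKZ}. To get a bound independent of the initial mass, we add a weight that vanishes on $B_1$. The following identity shows that it still feels the attraction of the whole mass. If $\nabla\varphi(x)=g(|x|)x$, then
\begin{equation}\label{kernel}
\cK_\varphi(x,y)=\frac{g(|x|)+g(|y|)}2+\frac{(g(|x|)-g(|y|))(|x|^2-|y|^2)}{2|x-y|^2},
\end{equation}
and the last term is nonnegative when $g$ is nondecreasing.

Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. For $L\ge4$, define $\varphi_L$ and $\psi_L$, both vanishing at the origin, by
\[
\nabla\varphi_L=g(|x|)x,\qquad g(r)=\min\{(r-1)_+^2,1\}\,\zeta(r/L),\qquad\nabla\psi_L=2\zeta(|x|/L)x.
\]
Their Hessians are bounded uniformly in $L$. We have $\varphi_L=0$ on $B_1$, $c\le\varphi_L\le CL^2$ outside $B_2$, and $\psi_L\le4+2\varphi_L$.

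\begin{proposition}\label{confine}
The function $w(t)=\int\varphi_L\rho$ satisfies $w'\le C(1+U+w)^2$.
\end{proposition}

\begin{proof}
The mass outside $B_2$ is at most $Cw$. Let $G=\int_{B_2}g\rho\le m$. We split the double integral in \eqref{weakform} into three parts, using the symmetry in $x$ and $y$.

By \eqref{kernel}, pairs with $x,y\in B_L$ contribute at least $\int_{B_L}\rho\int_{B_L}g\rho\ge(m-Cw)G$. If $|x|>L$ and $|y|\le2$, then $x\cdot(x-y)\ge0$, so
\[
\cK_{\varphi_L}(x,y)\ge-g(|y|)\frac{|y|}{|x-y|}\ge-g(|y|).
\]
These pairs contribute at least $-CwG$. If $|x|>L$ and $|y|>2$, we use $\cK_{\varphi_L}\ge-C$, and these pairs contribute at least $-Cw^2$. Altogether,
\[
\iint\cK_{\varphi_L}\rho(x)\rho(y)\ge mG-CwG-Cw^2.
\]
In $B_2$ we have $|\Delta\varphi_L|\le6\sqrt g$ and $|\nabla\varphi_L|\le2g$. Outside $B_2$, both quantities are at most $C\varphi_L$. Since $\int_{B_2}\sqrt g\rho\le\sqrt{mG}$ and $G\le\sqrt{mG}$, we obtain
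\[
w'\le C(1+U+w)\sqrt{mG}-\frac{mG}{4\pi}+C(1+U+w)w\le C(1+U+w)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $T>0$ and set
\[
\delta=U+\frac1T+\int_{|x|>1}\rho_0,\qquad\Lambda=1+\delta,\qquad L=4\max\{1,\delta^{-1/2}\}.
\]
We must show that $m(T)\le8\pi+C\delta$. Since $w(0)\le CL^2\delta\le C\Lambda$, Proposition~\ref{confine} gives
\begin{equation}\label{wbound}
w(t)\le C\Lambda\quad\text{for }0\le t\le t_1:=c/\Lambda.
\end{equation}
We take $c\le1/2$, so that $t_1\le T/2$.

For $l\ge4$ let $v_l=\int\psi_l\rho$. We have $\Delta\psi_l\le4$ and $|\nabla\psi_l|\le C\sqrt{\psi_l}$. The kernel $\cK_{\psi_l}$ is bounded, and equals $2$ on $B_l\times B_l$. So \eqref{weakform} gives
\begin{equation}\label{virial}
v_l'\le4m-\frac{m^2}{2\pi}+Cm\int_{|x|>l}\rho+CU\sqrt{mv_l}.
\end{equation}
First take $l=4$. Since $v_4\le Cm$, \eqref{wbound} implies $v_4'\le C_1\Lambda m-m^2/(2\pi)$ on $[0,t_1]$. If $m(t_1)\ge4\pi C_1\Lambda$, then on this interval
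\[
v_4'\le-\frac{m^2}{4\pi}\le-cv_4^2.
\]
Consequently $v_4(t_1/2)\le C/t_1$, whatever the value of $v_4(0)$. Integrating the first inequality over $[t_1/2,t_1]$ then gives $t_1m(t_1)^2\le C/t_1$. Thus in every case
\begin{equation}\label{rough}
m(t_1)\le C\Lambda.
\end{equation}
This proves the theorem if $\delta\ge1$.

Now let $\delta<1$, and suppose that $m(T)>8\pi$. By \eqref{wbound} and \eqref{rough}, $m\le C$ on $[t_1,T]$ and $v_L(t_1)\le C$. The mass outside $B_L$ is at most $v_L/L^2\le\delta v_L$, and $U\le\delta$. So \eqref{virial} with $l=L$ becomes
\[
v_L'\le-4(m(T)-8\pi)+C\delta(1+v_L)\quad\text{on }[t_1,t_1+1/(2\delta)]\subset[0,T].
\]
By Gronwall's inequality, $v_L\le C$ on this interval. Integrating over it and using $v_L\ge0$, we get $(m(T)-8\pi)/\delta\le C$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{extremal}]
The bound $8\pi+Ca$ follows from Theorem~\ref{main}. For the asymptotic bound it suffices to consider a finite time $T$, because $a(U,1,T)\to U$ as $T\to\infty$. Fix $0<\delta<1$ and suppose that $m(T)\ge4\pi(1+2\delta)a$. We show that this is impossible for large $a$. Constants may now depend on $\delta$.

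Let $a_1=(1+\delta)a$, and let $r(t)$ solve $r'=U-a_1/r$, $r(0)=1$. It decreases to zero at the time $T_1=\int_0^1r(a_1-Ur)^{-1}dr$. By \eqref{defa} and $U<a$,
\[
\frac1{4a}\le T_1\le\frac1{2\delta a},\qquad T\ge(1+\delta)T_1.
\]
Let $z=(|x|^2-r(t)^2)_+$ and $\varphi=z^3$, so that $g=6z^2$ in \eqref{kernel}. We have
\[
\partial_t\varphi=6z^2(a_1-Ur),\qquad\Delta\varphi=36z^2+24r^2z,\qquad|x|-r\le\sqrt z.
\]
By \eqref{weakform} and \eqref{kernel},
\[
\frac d{dt}\int\varphi\rho\le\int\Big[6z^2\Big(a_1+6-\frac m{4\pi}\Big)+6az^{5/2}+24z\Big]\rho.
\]
For large $a$ we have $a_1+6-m/(4\pi)\le-cm$. By Young's inequality, the square bracket is then at most $C(a^2z^3+1)/m$. Hence $\frac d{dt}\int\varphi\rho\le Ca\int\varphi\rho+C$. The integral vanishes at $t=0$, so
\[
\int|x|^6\rho(x,T_1)\,dx\le C/a.
\]
Thus at time $T_1$ the mass outside the disc of radius $a^{-1/6}$ is at most $C$. Apply Theorem~\ref{main} from time $T_1$ with this radius. Since $T-T_1\ge\delta/(4a)$, we get $m(T)\le C(1+a^{5/6})$, a contradiction for large $a$.
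\end{proof}

\section{The weak reaction case}\label{weaksec}

Here we prove Theorem~\ref{weak}. The difficulty is that when the mass passes below $8\pi$, the density might be concentrated on a scale as small as $e^{-c/\epsilon}$. A fixed fraction of it could then react before it spreads out. The following monotonicity formula will exclude this.

\begin{proposition}\label{mono}
Let $q=m_0/(4\pi)$. For every flow, every $t_*>0$ and $0<\delta\le1$,
\[
\int_0^{t_*}\rho^*(\delta\tau,t_*-\tau)\,d\tau\le C(m_0)\,\delta^{-q-1}.
\]
\end{proposition}

\begin{proof}
Let $\gamma(z)$ be the probability density on $(0,\infty)$ proportional to $z^{q-1}e^{-z/(8\pi)}$. It satisfies $4\pi(z\gamma)'=(m_0-z/2)\gamma$. With $\tau=t_*-t$, set
\[
\Gamma(t)=\int_0^\infty M(\tau z,t)\gamma(z)\,dz.
\]
This function is Lipschitz on $[0,t_*]$ and takes values in $[0,m_0]$. Write $f(z)=\rho^*(\tau z,t)$. By \eqref{Mineq}, Fatou's lemma and an integration by parts, for almost every $t$
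\[
\Gamma'(t)\le\int_0^\infty\big(4\pi zf'+(m_0-z)f\big)\gamma\,dz=-\frac12\int_0^\infty zf\gamma\,dz\le-c(m_0)\delta^{q+1}f(\delta).
\]
The last step uses that $f$ is decreasing. It remains to integrate in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Fix $0<\theta<\min\{m_0,8\pi\}$. Constants in this proof depend only on $\theta$ and $\rho_0$. Write $T=T_\epsilon$. We may suppose that $m(t_*)=\theta$ for some $t_*<T$. By \eqref{riccati} and \eqref{nondiv}, $t_*\ge1/(2\|\rho_0\|_{L^\infty})$ for small $\epsilon$.

Let $E$ be the set of $\tau\in(0,t_*)$ for which $M(\tau,t_*-\tau)>1/4$. At the time $t_*-\tau$ we have
\[
M(\tau)\le M(\delta\tau)+\tau\rho^*(\delta\tau)\le\sqrt{\delta\tau}\,\|\rho\|_{L^2}+\tau\rho^*(\delta\tau).
\]
For $\tau\in E$, one of the last two terms exceeds $1/8$. Since $\int_0^\infty\|\rho\|_{L^2}^2\le m_0/\epsilon$, Proposition~\ref{mono} gives
\[
\int_E\frac{d\tau}\tau\le\frac{64\delta m_0}\epsilon+C\delta^{-q-1}\le C\epsilon^{\alpha-1},\qquad\text{where }\alpha=\frac1{q+2},\quad\delta=\epsilon^\alpha.
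\]
So there is $\tau\in(0,t_*)\setminus E$ with $\log(1/\tau)\le C\epsilon^{\alpha-1}$.

By \eqref{riccati}, $M(\tau,t)\le1/2$ for $|t-t_*|\le\tau$. Proposition~\ref{sup} then gives $\|\rho\|_{L^\infty}\le C/\tau$ on $[t_*,t_*+\tau]$. For $t>t_*$ the total mass is at most $\theta<8\pi$, so the same proposition gives $\|\rho(t)\|_{L^\infty}\le C/(t-t_*)$. By \eqref{nondiv},
\[
m(T)\ge\theta\exp\big(-C\epsilon(1+\log(T/\tau))\big)\ge\theta\exp(-C\epsilon^\alpha-C\epsilon\log T).
\]
The right side tends to $\theta$, which proves the lower bound. The assertion for $u=0$ now follows from Theorem~\ref{main} with $R=T_\epsilon^{1/4}$.
\end{proof}

\section{The worst case flows}\label{examples}

It remains to prove Theorem~\ref{tail} and the lower bound in Theorem~\ref{extremal}. Flows are known to prevent chemotactic blow-up by mixing \cite{KX}, shearing \cite{BH} and splitting \cite{HT}. We use the last two mechanisms, under the constraint that the speed stays bounded.

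We begin with a shear flow that preserves the dilute part of the density for all time. Let $c_0>0$ be the minimum over $y\in\Rm$ of the average of $(\sin(y+z_2)-\sin y)^2$ over $z\in B_1$. Put $\ell_j=2^j\sqrt{c_0/8}$ and $I_j=[4^j,2\cdot4^j]$. Fix a smooth $0\le\xi\le1$, supported in $(3/4,3)$ and equal to $1$ on $[1,2]$, and set
\begin{equation}\label{shear}
u=(V(x_2,t),0),\qquad V(x_2,t)=\sum_{j\ge0}\xi(4^{-j}t)\sin(x_2/\ell_j).
\end{equation}
Then $|u|\le1$, each derivative of $u$ is bounded, and $u=0$ near $t=0$.

\begin{proposition}\label{survive}
Let $u$ be given by \eqref{shear}, and let $\chi=1$, $\epsilon\le1$. If $n\ge0$ is an integer and $K\ge\max\{1,m(4^n)\}$, then
\[
m(\infty)\ge\int\frac{\rho_0}{1+5^n\rho_0}\,dx-5^{-n}\int_0^{4^n}m(t)\,dt-CK^{5/2}(4/5)^n.
\]
\end{proposition}

\begin{proof}
Let $\beta(t)$ be the continuous function that grows linearly from $5^j$ to $5^{j+1}$ on each $I_j$ with $j\ge n$, and is locally constant elsewhere. Put $f=\rho/(1+\beta\rho)$, so that $f\le\min\{\rho,1/\beta\}$. By \eqref{nondiv},
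\begin{equation}\label{feq}
\partial_tf+\nabla\cdot((u+b)f)=\Delta f+D-\beta'f^2-E,
\end{equation}
where
\[
D=\frac{2\beta|\nabla\rho|^2}{(1+\beta\rho)^3}\ge2\beta|\nabla f|^2,\qquad0\le E=\rho f-(1-\epsilon)f^2\le\frac\rho\beta.
\]
The space-time integral of $E$ is at most $5^{-n}\int_0^{4^n}m+CK(4/5)^n$. Since $m\ge\int f$, it is enough to show that for $j\ge n$
\begin{equation}\label{goal}
\int_{I_j}\int(\beta'f^2-D)\,dx\,dt\le CK^{5/2}(5/8)^j.
\end{equation}

Fix $j$ and write $\ell=\ell_j$. As $f^2\le\rho/\beta$, the integrals of $\beta'f^2$ and $E$ over $\Rm^2\times I_j$ are at most $CK$. By \eqref{feq} and $0\le\int f\le K$, the same holds for $D$. On $I_j$ we also have
\[
\int|b|f\le K\sup_y\int\frac{f(x)}{|x-y|}\,dx\le CK(\|f\|_{L^1}\|f\|_{L^\infty})^{1/2}\le CK^{3/2}/\ell.
\]
We use an interaction functional of Morawetz type, $\iint\Psi(x,y)f(x)f(y)\,dx\,dy$, with
\[
\Psi(x,y)=(V(x_2)-V(y_2))\arctan\frac{x_1-y_1}\ell.
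\]
It is bounded by $CK^2$. In its time derivative, the flow $u$ produces the term
\[
\frac1\ell\iint\frac{(V(x_2)-V(y_2))^2}{1+(x_1-y_1)^2/\ell^2}f(x)f(y)\ge\frac Q{2\ell},
\]
where
\[
Q=\iint_{|x-y|\le\ell}(V(x_2)-V(y_2))^2f(x)f(y).
\]
Since $|\nabla^k\Psi|\le C\ell^{-k}$ for $k\le2$, the other terms are bounded in absolute value by
\[
\frac{CK^2}{\ell^2}+\frac{CK}\ell\int|b|f+CK\int(D+\beta'f^2+E).
\]
Integrating over $I_j$, whose length is $C\ell^2$, we get $\int_{I_j}Q\,dt\le CK^{5/2}\ell$.

Now multiply the inequality $f(x)^2\le2f(x)f(x+z)+|f(x+z)-f(x)|^2$ by $(V(x_2+z_2)-V(x_2))^2$. Averaging over $|z|\le\ell$ and integrating in $x$ gives
\[
c_0\|f\|_{L^2}^2\le\ell^{-2}Q+4\ell^2\|\nabla f\|_{L^2}^2.
\]
On $I_j$ we have $\beta'=4(5/4)^j$, so $4\ell^2\beta'/c_0=2\cdot5^j\le2\beta$. Hence $\int(\beta'f^2-D)\le C\beta'\ell^{-2}Q$, and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
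We use the flow \eqref{shear}. Let $\phi$ be a smooth probability density supported in $\{1/2<|x|<1\}$, and set
\[
\rho_0(x)=\sum_{k\ge1}\frac k{\chi_kR_k^2}\,\phi\Big(\frac x{R_k}\Big),\qquad\chi_k=e^{R_k}.
\]
Starting from $R_0=1$, we choose the radii inductively, with $R_k\ge2R_{k-1}$ and $k/\chi_k\le2^{-k}/\chi_{k-1}$. Then $m_0\le1$, and $\rho_0$ and each of its derivatives are $O(e^{-|x|})$.

Take $\chi=\chi_k\ge\epsilon$, and pass to the normalized solution with datum $\chi_k\rho_0$. Its initial mass outside $B_{R_{k-1}}$ is at most $k+1$. By Theorem~\ref{main}, its mass $\widetilde m=\chi_km$ satisfies
\[
\widetilde m(t)\le\min\{\chi_k,K\max(1,1/t)\},
\]
where $K\ge1$ depends only on $k$ and $R_{k-1}$. Choose $n$ with $5^n\le R_k^{3/2}<5^{n+1}$. Then $\int_0^{4^n}\widetilde m\le1+KR_k+K4^n$. Keeping only the $k$th term of $\rho_0$ in the first integral in Proposition~\ref{survive}, we get
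\[
\widetilde m(\infty)\ge\frac k{1+k\|\phi\|_{L^\infty}R_k^{-1/2}}-\frac{1+KR_k+K4^n}{5^n}-CK^{5/2}(4/5)^n.
\]
The right side does not depend on the later radii or on $\epsilon$, and tends to $k$ as $R_k\to\infty$. We choose $R_k$ so that it exceeds $k-1$.
\end{proof}

For Theorem~\ref{extremal}, we divide the mass into $N$ bumps, each slightly lighter than $8\pi$, placed at the vertices of a regular polygon. The bumps move like point masses; see \cite{Vel,CLW} for such point dynamics without a flow. To keep them from collapsing we use the free energy, as in \cite{BDP}. To make them spread we use the functional $\int\sqrt\rho$, following \cite{BCC}. These two steps rest on the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL},
\begin{equation}\label{hls}
\iint f(x)f(y)\log\frac1{|x-y|}\le\frac{\mu}2\int f\log f+\frac{\mu^2}2\log\frac{\pi e}\mu,\qquad f\ge0,\quad\mu=\int f,
\end{equation}
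and on the sharp Gagliardo--Nirenberg inequality \cite{DD},
\begin{equation}\label{gn}
\pi\int f^6\le\int|\nabla f|^2\int f^4.
\end{equation}
Both will be applied to bounded, compactly supported functions on $\Rm^2$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{extremal}]
We may assume that $a>0$. Let $N=\lceil a/2\rceil$, so that $2(N-1)<a$. Let $\eta>0$ be small and $\theta=8\pi-\eta$. We first treat $N\ge2$ and a finite time $t=T$.

{\it Step 1: the flow and the data.} Let $r(t)$ solve
\[
r'=\alpha(t)U-\frac{2(N-1)}r.
\]
Here $\alpha\equiv1$; in Step 4 we will use another smooth function $0\le\alpha\le1$. By \eqref{defa} and $2(N-1)<a$, we can choose $r(0)<R$ so that $r>0$ on $[0,T]$. Let $e_1,\dots,e_N$ be equally spaced unit vectors, and set
\[
x_j(t)=r(t)e_j,\qquad d(t)=\frac{r(t)}{10N},\qquad\Omega_j(t)=B(x_j(t),d(t)).
\]
Cut the plane into $2N$ equal sectors, every second one bisected by some $e_j$. Consider the field that is constant in each sector, has length $U$, and is parallel to the bisector. It points outward in the sectors containing the $e_j$ and inward in the others. Its normal component is continuous across the dividing rays, so it is divergence free. Let $u$ be $\alpha(t)$ times its convolution with a radial mollifier of radius $d_*=\min_{[0,T]}d$. Then $|u|\le U$, and on $B(x_j,2d)$
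\begin{equation}\label{balance}
u-x_j'=\frac{2(N-1)}re_j=4\sum_{i\ne j}\frac{x_j-x_i}{|x_j-x_i|^2}.
\end{equation}
Let $\rho_0$ consist of $N$ identical radial bumps of mass $\theta$ and radius $\sqrt\eta\,d(0)$, centered at the points $x_j(0)$. For small $\eta$ it is supported in $B_R$. The solution is invariant under rotation by $2\pi/N$.

Let $[0,T_1]\subset[0,T]$ be the maximal interval on which $\|\rho\|_{L^\infty}\le\epsilon^{-1/2}$. By \eqref{nondiv}, for small $\epsilon$ we have
\begin{equation}\label{keep}
m(t)\ge N\theta e^{-\sqrt\epsilon T}\ge N(8\pi-2\eta)\quad\text{on }[0,T_1].
\end{equation}
We will show that $T_1=T$.

{\it Step 2: the bumps stay apart.} In this step constants depend only on $N$. Let $\psi(z)$ be smooth, radial and nondecreasing in $|z|$, equal to $|z|^2$ for $|z|\le1$ and constant for $|z|\ge2$. Let $\varphi=\psi((x-x_j)/d)$ on each $B(x_j,2d)$, extended by that constant, and let $w=\int\varphi\rho$. The mass outside $\bigcup\Omega_j$ is at most $w$. By symmetry and \eqref{keep}, the mass $\mu$ in each $\Omega_j$ satisfies $|\mu-8\pi|\le2\eta+w$.

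We apply \eqref{weakform}. Since $-d'/d\le C/r^2$ and $0\le z\cdot\nabla\psi\le C\psi$, the variation of $d$ contributes at most $Cw/r^2$. By \eqref{balance} and $|\nabla^k\varphi|\le Cr^{-k}$ for $k\le2$, so do all terms involving a point outside $\bigcup\Omega_j$. Therefore
\[
w'\le\frac{Cw}{r^2}+\frac1{d^2}\sum_j\Big(4\mu-\frac{\mu^2}{2\pi}+2\int_{\Omega_j}(x-x_j)\cdot F_j(x)\rho(x)\,dx\Big),
\]
where
\[
F_j(x)=\sum_{i\ne j}\Big(4\frac{x_j-x_i}{|x_j-x_i|^2}-\frac1{2\pi}\int_{\Omega_i}\frac{x-y}{|x-y|^2}\rho(y)\,dy\Big).
\]
On $\Omega_j$ we have $|F_j|\le Cr^{-1}(|x-x_j|/d+\sqrt w+|\mu-8\pi|)$. Since $w\le C$, the Cauchy--Schwarz inequality gives $w'\le Cr^{-2}(w+\eta)$. As $w(0)\le C\eta$, we conclude that
\begin{equation}\label{wsmall}
w\le C\eta\exp\Big(C\int_0^T\frac{dt}{r^2}\Big)\le1
\end{equation}
if $\eta$ is small. A disc of radius $d$ that misses every $\Omega_j$ has mass at most $w$. A disc of radius $d$ that meets some $\Omega_j$ has $N$ disjoint rotated copies, so its mass is at most $m/N$. Thus on $[0,T_1]$,
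\begin{equation}\label{local}
\sup_{y}\int_{B(y,d(t))}\rho(x,t)\,dx\le\theta<8\pi.
\end{equation}

{\it Step 3: the bumps do not collapse.} Now constants may depend on everything except $\epsilon$ and $T_1$. Let $\Phi=\Delta^{-1}\rho$ and $\mathcal F=\int\rho\log\rho+\frac12\int\rho\Phi$. Then
\begin{align*}
\mathcal F'={}&-\int\rho|\nabla(\log\rho+\Phi)|^2+\frac1{4\pi}\iint\frac{(u(x)-u(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)\\
&-\epsilon\int\rho^2(1+\log\rho+\Phi).
\end{align*}
Since $u$ is Lipschitz, $-\Phi\le C\|\rho\|_{L^\infty}$ and $-\rho\log\rho\le1$, we get $\mathcal F'\le C+C\epsilon\|\rho\|_{L^\infty}^2\le C$. So $\mathcal F\le C$ on $[0,T_1]$.

Apply \eqref{hls} to the restriction of $\rho$ to a disc of radius $d_*$, use \eqref{local}, and integrate over the center of the disc. With $\omega(z)=|B_{d_*}\cap(B_{d_*}+z)|/|B_{d_*}|$, this gives
\[
\iint\omega(x-y)\log\frac1{|x-y|}\,\rho(x)\rho(y)\le\frac\theta2\int\rho\log_+\rho+C.
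\]
The function $(1-\omega(z))\log(1/|z|)$ is bounded above. The second moment of $\rho$ is bounded by \eqref{weakform}, and hence so is the integral of the negative part of $\rho\log\rho$. It follows that
\[
\Big(1-\frac\theta{8\pi}\Big)\int\rho\log_+\rho\le\mathcal F+C\le C.
\]
Consequently $M(s_0,t)\le1$ on $[0,T_1]$, for some $s_0>0$ independent of $\epsilon$. By Proposition~\ref{sup} and \eqref{riccati}, $\|\rho\|_{L^\infty}\le C$ on $[0,T_1]$. For small $\epsilon$ this forces $T_1=T$. Letting $\eta\to0$ in \eqref{keep}, we get $\cM(U,R,T)\ge8\pi N$.

{\it Step 4: the case $t=\infty$.} By scaling let $U=1$, and take $2(N-1)<r(0)<R$. For a large $L$, let $\alpha=1$ on $[0,L]$ and $\alpha=0$ after time $L+1$. Then $r$ grows linearly on $[0,L]$. Since $(r^2)'\ge-4N$, it remains comparable to $L$ on $[L,T]$, where $T=c(N,r(0))L^2$. Thus $\int_0^Tr^{-2}dt$ is bounded independently of $L$, and in \eqref{wsmall} we can fix $\eta$ independently of $L$. For each $L$ and small $\epsilon$, Steps 2 and 3 give \eqref{keep} and \eqref{local} on $[0,T]$. The constants below may depend on $N,R,r(0)$ and $\eta$, but not on $L$ or $\epsilon$.

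For the convex weight $\varphi=(L^2+|x|^2)^2$, \eqref{weakform} gives $\frac d{dt}\int\varphi\rho\le C(\alpha L^{-1}+L^{-2})\int\varphi\rho$. So $\int\varphi\rho\le CL^4$ on $[0,T]$, and by the Cauchy--Schwarz inequality $Z(t)=\int\sqrt\rho\le CL$. From \eqref{nondiv},
\[
Z'=4\int|\nabla\rho^{1/4}|^2-\frac{1+\epsilon}2\int\rho^{3/2}.
\]
(To justify the integrated form, use $\sqrt{\rho+\nu}-\sqrt\nu$ and let $\nu\to0$.) Let $0\le\phi\le1$ be a smooth cutoff supported in $B_{d(t)}$. Apply \eqref{gn} to $\phi(\cdot-y)\rho^{1/4}$, use \eqref{local}, and integrate in $y$:
\[
\pi\|\phi\|_{L^6}^6\int\rho^{3/2}\le\theta\Big(\|\phi\|_{L^2}^2\int|\nabla\rho^{1/4}|^2+\|\nabla\phi\|_{L^2}^2Z\Big).
\]
We take for $\phi$ a dilate of a fixed function so close to the indicator of the unit disc that $8\pi\|\phi\|_{L^6}^6>\theta\|\phi\|_{L^2}^2$. Then, for small $\epsilon$,
\[
Z'\ge c\int\rho^{3/2}-CL^{-2}Z\quad\text{on }[L+1,T].
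\]
Integrating, we find a time $t_1\in(L+1,T)$ with $\int\rho(t_1)^{3/2}\le C/L$.

From time $t_1$ on, we replace $u$ by the flow \eqref{shear}, shifted in time by $t_1$. The resulting flow is smooth and satisfies $|u|\le1$. Since $\rho-\rho/(1+\beta\rho)\le\sqrt\beta\rho^{3/2}$, Proposition~\ref{survive} with $K=8\pi N$ gives
\[
m(\infty)\ge N(8\pi-2\eta)-C5^{n/2}L^{-1}-C(4/5)^n.
\]
Choose $n$ large, then $L$ large, and then $\epsilon$ small. Since $\eta$ is arbitrarily small, $\cM(U,R,\infty)\ge8\pi N$.

Finally, let $N=1$. Take $u=0$ and any datum of mass $\theta$ supported in $B_R$. Proposition~\ref{sup} and \eqref{riccati} give $\|\rho(t)\|_{L^\infty}\le C(\rho_0)/(1+t)$, uniformly in $\epsilon$. Hence $m(T)\to\theta$ as $\epsilon\to0$ for each finite $T$. Also $\int\rho(T)^{3/2}$ is small for large $T$, so switching on the flow \eqref{shear} at time $T$, as in Step 4, settles the case $t=\infty$.
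\end{proof}

\end{document}
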